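\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\fraisse}{Fra\"iss\'e}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cleq}{\trianglelefteq}
\newcommand{\pphi}{{\boldsymbol\phi}}
\newcommand{\ppsi}{{\boldsymbol\psi}}
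\newcommand{\Age}{\mathsf{Age}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\qftp}{\mathrm{qftp}}

\begin{document}

\title{On irreducible dividing-lines and indecomposable \fraisse\ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Guingona and Hill on positive local combinatorial dividing-lines identifies the irreducible ones with those defined by indecomposable algebraically trivial \fraisse\ classes. We show that it is false as stated, by exhibiting an indecomposable class whose dividing-line is not prime. We give a short proof of a corrected theorem, in which factorizations are one-sided and signatures may be countable.
\end{abstract}

\section{Introduction}\label{Sec_Intro}

The order property and the independence property each ask whether one formula can reproduce every member of a family of finite patterns. Guingona and Hill \cite{GH} proposed a general setting for dividing-lines of this kind. They compare theories by a quasi-ordering $\cleq$, call a class of theories \emph{irreducible} when it is a complete prime filter for $\cleq$, and attach to a \fraisse\ class $\KK$ the class $\CC_\KK$ of theories lying above its generic theory. Their main theorem \cite[\S2.3]{GH} is the following assertion. (Throughout, we refer to the arXiv text of \cite{GH}.)

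\begin{quote}
\textbf{(GH)} \emph{A non-empty class $\CC$ of theories is irreducible if and only if $\CC=\CC_\KK$ for an indecomposable algebraically trivial \fraisse\ class $\KK$ in a finite relational signature.}
\end{quote}

Our aim was a simpler proof of (GH). It turns out that \emph{(GH) is false}: in Theorem \ref{Thm_counter}, we give an indecomposable class $\WW$, with two ternary relations, for which $\CC_\WW$ is not prime. What we prove in its place is Theorem \ref{Thm_main}. It characterizes the same irreducible classes, relative to the same ordering, but it makes two changes on the side of \fraisse\ classes.

\begin{itemize}
\item In a factorization in the sense of \cite{GH}, the type of a tuple determines, and is determined by, the type of its image in a product. We ask only that it be determined by the factors. The class $\WW$ shows that the two-sided definition admits too few factorizations.

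\item We allow countable signatures, and accordingly countably many factors. The argument of \cite{GH} rests on the claim that every theory is a least upper bound of generic theories in finite signatures. This claim is also false (Proposition \ref{Prop_vector}), whereas its countable version is easy.
\end{itemize}

We do not know whether the ``only if'' half of (GH) holds with finite signatures. We do show that every irreducible class is defined by the coding of a single relation, and we recover the bound of $2^{\aleph_0}$ on the number of irreducible classes (Corollary \ref{Cor_one}).

Our proof keeps two ideas of \cite{GH}: testing primality on a disjoint union of theories, and using primality to descend to a \emph{set} of generic theories, in which one finds a minimum. The simplification lies in how generic theories are produced. The resolved maps, the Baire category argument and the countable dense sets of \cite{GH} are replaced by two standard operations: duplicate every point infinitely often, then name every definable relation.

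The notion of coding that we use is not new. It is that of the configurations of Guingona, Parnes and Scow \cite{GP,GPS}, and Lemma \ref{Lemma_order} amounts to saying that $\cleq$ is Walsberg's local trace definability \cite[Proposition 2.4]{W2}. The closest precursor of our counterexample is due to Meir, Papadopoulos and Touchard \cite{MPT}, who showed that ordered graphs and ordered binary trees define incomparable dividing-lines, and considered their product. We combine graphs and trees so that no two-sided factorization can separate them again. For this we use a switching operation, similar to the one familiar from the reducts of the random graph \cite{Thomas}.

\subsection{Outline of the paper}

\begin{description}
\item[Section \ref{Sec_Intro}:] We finish the introduction by recalling the definitions that occur in (GH).
\item[Section \ref{Sec_Main}:] After two lemmas on coding, we state and prove the corrected theorem.
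\item[Section \ref{Sec_Cases}:] We give two examples, one for each change to the statement. The first refutes (GH). Neither is needed for the corrected theorem.
\item[Section \ref{Sec_Questions}:] We record what remains undecided for finite signatures.
\end{description}

\subsection{Notation and conventions}

\begin{conv}
$\TT$ is the class of complete, possibly many-sorted, theories with an infinite sort. As in \cite{GH}, a theory $T$ is identified with $T^{\mathrm{eq}}$, so a finite product of sorts is a sort. Formulas have no parameters. The \emph{basic relations} of a relational structure are equality and the interpretations of its relation symbols.
\end{conv}

\begin{defn}
Call a finite subset $B$ of a sort \emph{independent} if $\tp(B/B_0)$ is non-algebraic whenever $B_0\subsetneq B$. Let $\pphi$ be a finite sequence of formulas of $T$ whose variables lie in one sort. Then $\Age_\pphi(T)$ consists, up to isomorphism, of the relational structures that $\pphi$ induces on independent subsets of that sort in models of $T$. We write $T_1\cleq T_2$ if each such $\pphi$ in $T_1$ is matched by a sequence $\ppsi$ in $T_2$, with the same arities, such that $\Age_\pphi(T_1)\subseteq\Age_\ppsi(T_2)$.
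\end{defn}

\begin{defn}
A class $\CC\subseteq\TT$ is \emph{irreducible} if it is non-empty and satisfies the following.
\begin{itemize}
\item (Filter) $\CC$ is upward-closed, and any two of its members have a lower bound in $\CC$.
\item (Completeness) Every non-empty chain in $\CC$ has a lower bound in $\CC$.
\item (Primality) If every upper bound of a non-empty set $S\subset\TT$ lies in $\CC$, then $S$ meets $\CC$.
\end{itemize}
(Allowing $S=\emptyset$ would only exclude the trivial dividing-line $\TT$, which \cite{GH} obtains from the class of pure sets.)
\end{defn}

\begin{defn}
The theory of the countably infinite generic model of a \fraisse\ class $\KK$ is denoted $T_\KK$, and $\CC_\KK=\{T\in\TT:T_\KK\cleq T\}$. The class is \emph{algebraically trivial} if every subset of every model of $T_\KK$ is algebraically closed in the home sort. We call $\KK$ \emph{admissible} if it is algebraically trivial, its signature is relational and countable, and $T_\KK$ eliminates quantifiers. In a finite signature, the last condition is automatic.
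\end{defn}

\begin{defn}[{\cite[\S1.2]{GH}}]\label{Def_fact}
Let $\KK,\KK_0,\dots,\KK_{n-1}$ ($n>1$) be admissible classes in finite signatures, with generic models $\A,\A_0,\dots,\A_{n-1}$, the signatures $\LL_i$ of the $\KK_i$ being disjoint. Let $\B$ be the generic model of the class of products $B_0\times\dots\times B_{n-1}$, where $B_i\in\KK_i$ and the symbols of $\LL_i$ are evaluated on $i$th coordinates. The list $(\KK_i)_{i<n}$ is a \emph{factorization} of $\KK$ if some injection $u:A\to B$ satisfies
\begin{equation}\label{Eq_fact}
\qftp^\A(\bar a)=\qftp^\A(\bar a')\iff\tp^\B(u\bar a)=\tp^\B(u\bar a')
\end{equation}
for all finite tuples $\bar a,\bar a'$ of the same length. The class $\KK$ is \emph{indecomposable} if each of its factorizations has a term with $T_\KK\cleq T_{\KK_i}$.
\end{defn}

All that we need to know about $\B$ is the following.

\begin{obs}\label{Obs_product}
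There are maps $\pi_i:B\to A_i$ such that:
\begin{enumerate}
\item The relations of $\LL_i$ on $\B$ are the pullbacks along $\pi_i$ of those on $\A_i$.
\item If $\qftp(\pi_i\bar b)=\qftp(\pi_i\bar b')$ for every $i<n$, then $\tp^\B(\bar b)=\tp^\B(\bar b')$.
\end{enumerate}
\end{obs}
\begin{proof}
If embeddings of products are understood coordinatewise, then $\B=\A_0\times\dots\times\A_{n-1}$, and the projections work by ultrahomogeneity of the factors. If arbitrary embeddings are intended, then $\B$ is the union of a chain of finite products, and isomorphisms between its finite product substructures extend to automorphisms. In that case, let $E_i$ be the limit of the relations ``same $i$th coordinate'' along a non-principal ultrafilter on the chain, and obtain $\pi_i$ by embedding the $\LL_i$-structure $B/E_i$ in $\A_i$. Tuples as in item 2 then correspond under an isomorphism between the subproducts that they span in a suitable member of the chain.
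\end{proof}

\section{Characterizing the irreducible dividing-lines}\label{Sec_Main}

In Subsection \ref{Subsec_infra}, we express $\cleq$ in terms of coding and show that each coded relation lives in an admissible class. The corrected theorem is stated in Subsection \ref{Subsec_statement} and proved in Subsection \ref{Subsec_proof}.

\subsection{Infrastructure}\label{Subsec_infra}

\begin{defn}
A theory $T$ \emph{codes} a relation $R\subseteq X^r$ if there are a formula $\phi$ and a map $f$ from $X$ into a sort of some $\M\models T$ such that $R=\{\bar a\in X^r:\M\models\phi(f\bar a)\}$.
\end{defn}

\begin{obs}\label{Obs_coding}
We use the following facts without further comment.
\begin{itemize}
\item By compactness, if $T$ codes $R$, then it codes each relation whose finite restrictions all embed in $(X,R)$. So nothing is lost by considering only countable $X$.
\item Choosing representatives of imaginaries, we may take the values of $f$ to be real tuples.
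\item Finitely many coding maps can be combined into one tuple-valued map. Hence the relations coded by $T$ include equality and are closed under Boolean combinations, under permuting, repeating and adding variables, and under passing from $R$ to $R(e_0y_0,\dots,e_{r-1}y_{r-1})$, for arbitrary maps $e_j:Y\to X$.
\end{itemize}
\end{obs}

\begin{lemma}\label{Lemma_order}
$T_1\cleq T_2$ if and only if $T_2$ codes every relation that $T_1$ codes. In particular, for admissible $\KK$, we have $T_\KK\cleq T$ if and only if $T$ codes the basic relations of the generic model of $\KK$.
\end{lemma}
\begin{proof}
Any map $f$ from a finite set into a sort can be \emph{padded} to an injection $a\mapsto(f(a),e_a)$ with independent image: take the $e_a$ to be distinct terms of a non-constant $\mathbb{Q}$-indexed sequence, in a fixed infinite sort, that is indiscernible over the image of $f$. Write $\phi'$ for the formula that evaluates $\phi$ on the first coordinates of such pairs.

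Suppose $T_1\cleq T_2$ and $T_1$ codes $R$ by $\phi$. By padding, all finite restrictions of $R$ lie in $\Age_{\phi'}(T_1)$, hence in a single $\Age_\psi(T_2)$. By compactness, $\psi$ codes $R$.

Conversely, let $\pphi$ be given, and fix $\M\models T_1$. By hypothesis, $T_2$ codes the relations defined by $\pphi$ in $\M$, say by formulas $\ppsi$ and one map $f$. As $T_1$ is complete, every member of $\Age_\pphi(T_1)$ has a copy in $\M$. Padding $f$ on that copy shows that it lies in $\Age_{\ppsi'}(T_2)$.

The last assertion follows from quantifier elimination and Observation \ref{Obs_coding}.
\end{proof}

\begin{lemma}\label{Lemma_hom}
If $T$ codes a relation $R$ on a countable set $X$, then there is an admissible $\KK$ with $T_\KK\cleq T$ such that $R$ is a pullback of a basic relation of the generic model of $\KK$.
\end{lemma}
\begin{proof}
Let $\phi$ and $f:X\to Y$ code $R$, where $Y$ is a sort of $\M\models T$, and let $Z$ be an infinite sort of $\M$. Let $\N$ be the structure on $Y\times Z$ with two relations: $\phi$ evaluated on first coordinates, and the relation $E$ of having the same first coordinate. Then $R$ is a pullback of the first of these. Take a countable elementary substructure of $\N$ containing the image of $X$, and then a countable $\aleph_0$-homogeneous elementary extension of it \cite[\S4.3]{Marker}. Let $\A$ be the expansion of the latter by all of its $0$-definable relations.

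The structure $\A$ has a countable signature, eliminates quantifiers and is ultrahomogeneous, so it is the generic model of its age $\KK$. In any model of $T_\KK$, the $E$-classes are infinite and every transposition within a class is an automorphism, so $\KK$ is algebraically trivial. Each basic relation of $\A$ has the same finite restrictions as a relation $0$-definable in $\N$, hence in $\M$. Thus $T_\KK\cleq T$ by Lemma \ref{Lemma_order}.
\end{proof}

\subsection{The corrected theorem}\label{Subsec_statement}

\begin{defn}
Let $\KK$ be admissible, with generic model $\A$. A non-empty countable family $(\KK_i)_{i\in I}$ of admissible classes, with generic models $\A_i$, is a \emph{weak factorization} of $\KK$ if there are maps $u_i:A\to A_i$ such that each basic relation of $\A$ is a finite Boolean combination of relations of the form $\{\bar a:\A_i\models\theta(u_i\bar a)\}$. We call $\KK$ \emph{strongly indecomposable} if each of its weak factorizations has a term with $T_\KK\cleq T_{\KK_i}$.
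\end{defn}

Every factorization is a weak factorization. Indeed, put $u_i=\pi_iu$. By Observation \ref{Obs_product} and the implication $\Leftarrow$ of \eqref{Eq_fact}, the types $\qftp(u_i\bar a)$ determine $\qftp(\bar a)$, and there are finitely many such types in each arity. So in a finite signature, strong indecomposability implies indecomposability.

\begin{thm}\label{Thm_main}
For a class $\CC\subseteq\TT$, the following are equivalent:
\begin{enumerate}
\item $\CC$ is irreducible.
\item $\CC=\CC_\KK$ for some strongly indecomposable admissible class $\KK$.
\end{enumerate}
Moreover, for any admissible $\KK$ (in particular, for any $\KK$ considered in \cite{GH}), $\CC_\KK$ is irreducible exactly when $\KK$ is strongly indecomposable.
\end{thm}

An admissible class is determined by a countable structure in a countable signature. So, up to renaming symbols, the generic theories of admissible classes form a set $\tilde\TT$ of size at most $2^{\aleph_0}$. Before proving the theorem, we draw one consequence.

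\begin{cor}\label{Cor_one}
There are at most $2^{\aleph_0}$ irreducible classes. Each of them is the class of all theories that code some one relation.
\end{cor}
\begin{proof}
The bound is immediate. Let $\CC=\CC_\KK$ be irreducible, and put $S=\tilde\TT\setminus\CC$. If $S$ is empty, let $R$ be equality on $\omega$. Otherwise, primality gives an upper bound of $S$ outside $\CC$, and this theory fails to code some basic relation $R$ of the generic model of $\KK$. In both cases, $R$ is coded by every member of $\CC$ and by no member of $S$. If $T$ codes $R$, then by Lemma \ref{Lemma_hom}, so does some $T'\cleq T$ in $\tilde\TT$. Then $T'\in\CC$, and so $T\in\CC$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_main}}\label{Subsec_proof}

We treat the two directions in turn, beginning with $2\Rightarrow1$.

\begin{prop}\label{Prop_21}
If $\KK$ is strongly indecomposable, then $\CC_\KK$ is irreducible.
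\end{prop}
\begin{proof}
The class $\CC_\KK$ is upward-closed and has a least element, so we need only check primality. Suppose that all upper bounds of $S$ lie in $\CC_\KK$. Let $T_S$ be the theory of a disjoint union of models of the members of $S$, each on its own sorts. It is an upper bound of $S$, so it codes the basic relations of the generic model $\A$ of $\KK$.

Every formula of $T_S$ in real variables is equivalent to a Boolean combination of formulas of the individual members of $S$. (Argue by induction: in disjunctive normal form, an existential quantifier affects only the conjuncts from one member.) Hence there are countably many relations $R_i$ on $A$, each coded by some $T_i\in S$, such that every basic relation of $\A$ is a Boolean combination of them. Applying Lemma \ref{Lemma_hom} to each $R_i$ gives a weak factorization $(\KK_i)_i$ of $\KK$ with $T_{\KK_i}\cleq T_i$. For some $i$, then, $T_\KK\cleq T_{\KK_i}\cleq T_i$, and $S$ meets $\CC_\KK$.
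\end{proof}

\begin{prop}
If $\CC$ is irreducible, then $\CC=\CC_\KK$ for some admissible $\KK$, and every such $\KK$ is strongly indecomposable.
\end{prop}
\begin{proof}
Let $T\in\CC$. By Lemmas \ref{Lemma_order} and \ref{Lemma_hom}, the set $\{T'\in\tilde\TT:T'\cleq T\}$ is non-empty, and each of its upper bounds lies above $T$, hence in $\CC$. By primality, this set meets $\CC$. So every member of $\CC$ lies above a member of the set $\tilde\CC=\CC\cap\tilde\TT$.

It follows that chains and pairs in $\CC$ have lower bounds in $\tilde\CC$. By Zorn's lemma, $\tilde\CC$ has a minimal element $T_\KK$. Given $T\in\CC$, take $T'\in\tilde\CC$ below both $T$ and $T_\KK$. Minimality gives $T_\KK\cleq T'\cleq T$. Thus $\CC=\CC_\KK$.

Finally, suppose $\CC=\CC_\KK$, and let $(\KK_i)_i$ be a weak factorization of $\KK$. Any upper bound of the $T_{\KK_i}$ codes the basic relations of the generic model of $\KK$, so it lies in $\CC$. By primality, $T_\KK\cleq T_{\KK_i}$ for some $i$.
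\end{proof}

These two propositions prove Theorem \ref{Thm_main}.

\section{Case studies}\label{Sec_Cases}

We now account for the differences between Theorem \ref{Thm_main} and (GH). The first example concerns factorizations, and the second concerns signatures.

\subsection{Switched graphs on binary trees}

For distinct $x,y\in2^\omega$, let $x\wedge y$ be their longest common initial segment. For pairwise distinct $x,y,z$, write $x|yz$ if $x\wedge y=x\wedge z$, and call $x$ the \emph{outlier} of the triple. Any three distinct points have exactly one outlier.

Let $\YY$ be the age of $(2^\omega,|)$; its members are the leaf sets of finite rooted binary trees. This is a well-known \fraisse\ class \cite{BJP}. It has disjoint amalgamation, since two extensions of a tree arise by grafting subtrees onto its edges (including an edge above the root), and both sets of grafts can be made at distinct points. Let $\GG$ be the class of finite graphs. We view a graph as an $\FF_2$-valued function on unordered pairs.

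\begin{defn}
Given $(B,|)\in\YY$ and a graph $g$ on $B$, put
\[
Q_g(x,y,z)\iff x|yz\ \text{ and }\ g(x,y)\neq g(x,z).
\]
Let $\WW$ be the class of all structures $(B,|,Q_g)$, in the signature $\{|,Q\}$. The graph itself is not part of the structure.
\end{defn}

\begin{thm}\label{Thm_counter}
$\WW$ is an algebraically trivial \fraisse\ class that is indecomposable in the sense of Definition \ref{Def_fact}, but $\CC_\WW$ is not prime. Hence (GH) is false.
\end{thm}

The three assertions about $\WW$ are the next three lemmas.

\begin{lemma}
$\WW$ is an algebraically trivial \fraisse\ class.
\end{lemma}
\begin{proof}
Heredity is clear, so it suffices to prove disjoint amalgamation over a possibly empty base. Let $B_1,B_2\in\WW$, given by graphs $g_1,g_2$, intersect in a common substructure $D$. Regard $B_2$ as a subset of $2^\omega$.

On $D$, the graph $h=g_1+g_2$ satisfies $h(x,y)=h(x,z)$ whenever $x|yz$. It follows that $h(x,y)$ depends only on the node $x\wedge y$. Indeed, if $x\wedge y=x'\wedge y'$, with $x,x'$ on the same side of that node, then $h(x,y)=h(x,y')=h(x',y')$. Write $h(x,y)=\varepsilon(x\wedge y)$, where $\varepsilon:2^{<\omega}\to\FF_2$.

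Now replace $g_2(x,y)$ by $g_2(x,y)+\varepsilon(x\wedge y)$ throughout $B_2$. This leaves $Q_{g_2}$ unchanged and makes $g_2$ agree with $g_1$ on $D$. Amalgamate the two trees disjointly over $D$, and extend $g_1\cup g_2$ to any graph on the amalgam.
\end{proof}

Let $\A$ be the generic model of $\WW$. Every countable structure whose finite substructures lie in $\WW$ embeds in $\A$. Note that the quantifier-free type of a triple of distinct points is determined by the position of the outlier and by whether $Q$ holds when the outlier is put first.

\begin{lemma}\label{Lemma_indec}
$\WW$ is indecomposable.
\end{lemma}
\begin{proof}
Let $(\KK_i)_{i<n}$ be a factorization of $\WW$ via $u$, and put $u_i=\pi_iu$. We find a factor that detects $Q$ when the outlier is known, and then we show that this factor can also locate the outlier.

\medskip
\emph{Step 1: Some $T_{\KK_i}$ codes a relation $\Theta\subseteq A^3$ that is a union of quantifier-free types and agrees with $Q$ on the triples with $x|yz$.}

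Any function on the random graph is constant or injective on some induced copy of the random graph. To see this, recall that in any finite partition of the random graph, some part is a copy, and that the vertices with prescribed adjacencies to a finite set form a copy \cite{Cameron}. If the function is constant on no copy, then it takes infinitely many values on every copy. We can then build a copy one vertex at a time, always using a new value.

Put a random graph on the points $c_k=1^k0^\omega$ ($k<\omega$), and embed the resulting $\{|,Q\}$-structure in $\A$. Pass to a copy of the random graph on which each $u_i$ is constant or injective. Let $x$ be its point of least index, so that $x$ is the outlier of every triple from the copy that contains it. In the copy, choose distinct neighbors $y,z$ of $x$ and a non-neighbor $z'$. Then $Q$ fails on $\bar a=(x,y,z)$ and holds on $\bar a'=(x,y,z')$.

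By \eqref{Eq_fact} and Observation \ref{Obs_product}, $\qftp(u_i\bar a)\neq\qftp(u_i\bar a')$ for some $i$. These two triples satisfy the same equalities. So there is an atomic or negated atomic formula $\theta$, built from a relation symbol of $\LL_i$, that holds of $u_i\bar a'$ and fails of $u_i\bar a$. Put
\[
\Theta=\{\bar b\in A^3:\A_i\models\theta(u_i\bar b)\}=\{\bar b\in A^3:\B\models\theta(u\bar b)\}.
\]
Then $T_{\KK_i}$ codes $\Theta$, and the implication $\Rightarrow$ of \eqref{Eq_fact} makes $\Theta$ a union of quantifier-free types. The types of $\bar a$ and $\bar a'$ are the only ones with the outlier first, so $\Theta$ is as required.

\medskip
\emph{Step 2: The same $T_{\KK_i}$ codes $|$ and $Q$.}

Replace each point of $(A,|)$ by a tree with three leaves. This gives a relation $|$ on $A\times\{0,1,2\}$, with finite restrictions in $\YY$, such that $(a,j)|(b,k)(c,\ell)\iff a|bc$ for distinct $a,b,c$. On this set, let $g_0$ be the empty graph, and let $g_1$ be the graph whose edges are all the pairs between $A\times\{1\}$ and $A\times\{2\}$. Let $e_0,e_1$ embed the two resulting $\{|,Q\}$-structures in $\A$. For distinct $a,b,c\in A$, consider the triples
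\[
\bar t_s=\big(e_s(a,0),\,e_s(b,1),\,e_s(c,2)\big)\qquad(s=0,1).
\]
Both have their outlier in the same position as $(a,b,c)$, and $Q$ fails on every permutation of $\bar t_0$.

If $a$ is the outlier, then $Q$ fails on every permutation of $\bar t_1$ too, because $(a,0)$ is isolated in $g_1$. So $\bar t_0$ and $\bar t_1$ have the same quantifier-free type. If $b$ or $c$ is the outlier, then the corresponding point is $g_1$-adjacent to exactly one of the other two. In this case, once the outlier is moved to the front, $\Theta$ holds of $\bar t_1$ and fails of $\bar t_0$. Therefore
\[
a|bc\iff a,b,c\text{ are distinct and }\bigwedge_{\sigma\in\mathrm{Sym}(3)}\big(\Theta(\sigma\bar t_0)\leftrightarrow\Theta(\sigma\bar t_1)\big).
\]
By Observation \ref{Obs_coding}, $T_{\KK_i}$ codes $|$. It also codes $Q$, which is the intersection of $|$ and $\Theta$. By Lemma \ref{Lemma_order}, $T_\WW\cleq T_{\KK_i}$.
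\end{proof}

The last lemma comes down to the incomparability of graphs and trees (compare \cite{MPT}), which we prove directly. The counting argument is of the kind used for hypergraphs in \cite[\S4.2]{GH}.

\begin{lemma}
Every upper bound of $\{T_\YY,T_\GG\}$ lies in $\CC_\WW$, but neither $T_\YY$ nor $T_\GG$ does.
\end{lemma}
\begin{proof}
By compactness, $Q^\A=Q_g$ for some graph $g$ on $A$. An upper bound of $\{T_\YY,T_\GG\}$ codes both $(A,|)$ and $g$. So it codes $Q$ as well, and lies in $\CC_\WW$.

Suppose that $T_\YY$ codes $Q$, using $m$-tuples. In $T_\YY$, an $N$-tuple has at most $(3N)^N$ possible types, because each entry after the first either repeats an earlier one or is grafted onto one of fewer than $2N$ edges. So $Q$ has at most $(3mk)^{mk}$ restrictions to $k$ labelled points. On the other hand, if $g$ is a graph on $c_0,\dots,c_{k-1}$ in which $c_{k-1}$ is isolated, then
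\[
g(c_i,c_j)=1\iff Q_g(c_i,c_j,c_{k-1})\qquad(i<j<k-1).
\]
This gives $2^{\binom{k-1}{2}}$ different restrictions, a contradiction for large $k$.

Suppose that $T_\GG$ codes $|$ on $A$, and hence on $2^\omega$, say via $f$. Color each pair by $\chi(x,y)=\qftp(fx,fy)$. There are finitely many colors. As $T_\GG$ eliminates quantifiers in a binary signature, the colors $\chi(x,y),\chi(x,z),\chi(y,z)$ decide whether $x|yz$.

Call a subset of $2^\omega$ \emph{large} if it is dense in some non-empty open set. In any finite partition of a large set, some part is large. Choose a large $X$ on whose pairs of distinct points $\chi$ takes as few values as possible, and choose $x\in X$ inside an open set in which $X$ is dense. For all sufficiently large $k$, the set of $y\in X$ such that $x\wedge y$ has length $k$ is large, so it has a large subset $Y_k$ on which $\chi(x,\cdot)$ is constant. Take $k\neq\ell$ with the same constant, and take $y\in Y_k$ and $z\in Y_\ell$. By the choice of $X$, there are distinct $y',z'\in Y_k$ with $\chi(y',z')=\chi(y,z)$. The triples $(x,y,z)$ and $(x,y',z')$ have the same colors, yet $x|y'z'$ holds and $x|yz$ fails. This is a contradiction.
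\end{proof}

\begin{rem}
The pair $(\YY,\GG)$ is a weak factorization of $\WW$, but not a factorization. The proof of primality in \cite[\S2.4]{GH} takes the components of a map into a disjoint union to be a factorization, and it is the implication $\Rightarrow$ of \eqref{Eq_fact} that can fail there. Since the proof of Lemma \ref{Lemma_indec} never uses the finiteness of the signatures $\LL_i$, allowing countable signatures in Definition \ref{Def_fact} would not be enough to repair (GH).
\end{rem}

\subsection{Vector spaces}

For the ``only if'' half of (GH), it is argued in \cite[\S\S2.1, 2.4]{GH} that any theory $T$ is the least upper bound of the theories $T_\KK\cleq T$ with $\KK$ in a finite signature. We show that this fails, so Lemma \ref{Lemma_hom} has no finite-signature version. We use two known results.
\begin{itemize}
\item (Lachlan \cite{La84,La87}; see \cite[Fact 9.12]{W0}.) A stable countable structure that is ultrahomogeneous in a finite relational signature is interpretable in $(\mathbb{Q},<)$.
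\item (Hales--Jewett \cite{HJ}, for the alphabet $\FF_2^2$.) If $V$ is an infinite $\FF_2$-vector space, then every finite coloring of $V^2$ is constant on some set $\{(x,y),(x+d,y),(x,y+d)\}$ with $d\neq0$.
\end{itemize}

\begin{prop}\label{Prop_vector}
Let $T$ be the theory of infinite $\FF_2$-vector spaces. If $\KK$ is an admissible class in a finite signature and $T_\KK\cleq T$, then $T_\KK\cleq\mathrm{DLO}$. However, $T\not\cleq\mathrm{DLO}$.
\end{prop}
\begin{proof}
A theory is unstable exactly when it codes an infinite linear order. Since $T$ is stable, so is $T_\KK$. Lachlan's theorem now gives $T_\KK\cleq\mathrm{DLO}$, as any parameters of the interpretation can be appended to the coding map.

The second assertion is a special case of \cite[Theorem B]{W4}; here is a standard direct argument. If $\mathrm{DLO}$ coded the relation $x+y=z$ on $V\models T$, then for some finite coloring $\chi$ of $V^2$, the colors $\chi(x,y),\chi(x,z),\chi(y,z)$ would decide it. Apply the Hales--Jewett theorem to the coloring $(x,y)\mapsto(\chi(x,x+y),\chi(y,x+y))$. We obtain $x,y$ and $d\neq0$ with $\chi(x,x+y+d)=\chi(x,x+y)$ and $\chi(y,x+y+d)=\chi(y,x+y)$. Then $(x,y,x+y)$ and $(x,y,x+y+d)$ have the same colors, a contradiction.
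\end{proof}

\section{Open questions}\label{Sec_Questions}

Proposition \ref{Prop_vector} invalidates the argument given for the ``only if'' half of (GH), but it does not refute that half. By Theorem \ref{Thm_main}, what remains is exactly the following.

\begin{ques}
If $\KK$ is a strongly indecomposable admissible class, is there an admissible $\KK'$ in a finite signature with $\CC_\KK=\CC_{\KK'}$?
\end{ques}

One can also ask whether infinite signatures are needed among the factors.

\begin{ques}
Suppose that $\KK$ has a finite signature and is not strongly indecomposable. Must this be witnessed by a weak factorization whose terms all have finite signatures?
\end{ques}

\end{document}
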